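# Cone restriction over finite fields beyond the L² range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koh, Lee and Pham proved the sharp $L^2\to L^{(2n+4)/n}$ extension estimate for the cone in $\mathbb F_q^n$ when $n\equiv0$ and $q\equiv3\pmod 4$. We prove $L^r\to L^r$ estimates with $r<(2n+4)/n$ for every non-split cone with $n\ge12$. We also complete the proof of the cone restriction conjecture in dimension four. For non-split cones with $n\ge5$, we show that the conjectured range of exponents is false. Finally, for every cone with $n\ge7$, we determine all $L^p\to L^r$ estimates with $r>(2n+4)/n$.

## 1. Introduction

Let $q$ be odd, let $n\ge4$, and let $Q$ be a nondegenerate quadratic form on $V=\mathbb F_q^n$. Write $x\cdot y$ for the symmetric bilinear form with $x\cdot x=Q(x)$. Let $\sigma$ be the uniform probability measure on the cone $C=\{Q=0\}$, and let $e$ be the canonical additive character. Put
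$$Ef(x)=\int_C f(\xi)e(x\cdot\xi)\,d\sigma(\xi),\qquad \widehat g(\xi)=\sum_{x\in V}g(x)e(-x\cdot\xi).$$
Let $R^*(p\to r)$ be the norm of $E:L^p(\sigma)\to\ell^r(V)$. Using the standard dot product instead would not change this norm.

Implied constants depend only on $n$ and the exponents. The symbol $\lessapprox$ also allows a factor $(\log q)^{O_n(1)}$.

Let $j+1$ be the largest dimension of a subspace contained in $C$, and put $r_2=2+2/(n-2-j)$. There are three types of cone.

| type | $j$ | $r_2$ |
|---|---|---|
| split ($n$ even) | $(n-2)/2$ | $2+4/(n-2)$ |
| $n$ odd | $(n-3)/2$ | $2+4/(n-1)$ |
| elliptic ($n$ even) | $(n-4)/2$ | $2+4/n$ |

The cone $\xi_{n-1}\xi_n=\xi_1^2+\dots+\xi_{n-2}^2$ of [KLP] is elliptic exactly when $n\equiv0$ and $q\equiv3\pmod4$.

### Previous results

It is known that $R^*(2\to r)\lesssim1$ if and only if $r\ge r_2$. For the first two types this is the Stein–Tomas estimate [MT, KS]. For the elliptic type it is the main theorem of Koh, Lee and Pham [KLP, Theorem 1.5]; see also [IKLPS].

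The conditions
$$r\ge r_0:=\frac{2n-2}{n-2},\qquad \frac{n-2-j}{p}+\frac{n-1-j}{r}\le n-2-j \tag{1}$$
are necessary for $R^*(p\to r)\lesssim1$, and [KLP, Conjecture 1.3] asserts that they are sufficient. This was proved for $n=3$ in [MT], and for the elliptic cone with $n=4$ in [KLP].

The only estimates with $r<r_2$ that I know of concern split cones. They follow from Lewko's paraboloid estimates [L1] by slicing the cone into paraboloids. This gives $r=18/5-\delta$ for $n=4$, $r>47/16$ for $n=6$, and $r=r_2-\delta_n$ in general, with small unspecified $\delta,\delta_n>0$. The sharp estimates for paraboloids and spheres in even dimensions [IKL, L2, PX] are $L^2$ estimates, so slicing them cannot give $r<r_2$.

### New results

**Theorem 1.** Suppose that $n\ge12$ and $Q$ is not split. Put $k=\lfloor (n+3)/5\rfloor$ and $c=\frac{k-2}{3k}$. Then
$$R^*(r\to r)\lesssim1\qquad\text{for all } r>2+\frac4{n+c}.$$

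Here $c\ge1/9$, and $c\to1/3$ as $n\to\infty$. In the setting of [KLP, Theorem 1.5] with $n\ge12$, interpolation gives an estimate with $r<(2n+4)/n$ for every $p>2$.

**Theorem 2.** If $n=4$ and $Q$ is split, then $R^*(3\to3)\lesssim1$.

Together with [KLP], this proves the four-dimensional conjecture, including its endpoint, over every finite field of odd characteristic.

**Theorem 3.** A further necessary condition for $R^*(p\to r)\lesssim1$ is
$$\frac jp+\frac{n-1-j}{r}\le\frac{n-2}2. \tag{2}$$
Consequently, [KLP, Conjecture 1.3] is false for every non-split cone with $n\ge5$.

**Theorem 4.** Suppose that $n\ge5$ and $Q$ is not elliptic. Put $r_*=20/7$ if $n=5$, $r_*=11/4$ if $n=6$, and $r_*=2+4/n$ if $n\ge7$. For $r>r_*$, we have $R^*(p\to r)\lesssim1$ if and only if (1) and (2) hold.

In every case $r_*<r_2$. The natural corrected conjecture is that (1) and (2) suffice, or equivalently that $R^*(r_0\to r_0)\lesssim1$. It remains open for $n\ge5$. For elliptic cones with $n=6,8,10$, I obtain no new positive estimate.

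### Method

Theorems 1 and 4 compare two facts about a level set $G$ of $Ef$. If $G$ carries much of the $\ell^2$ mass of $Ef$, then it contains many rectangles. This is a variant of the fourth-moment argument of [MT]. On the other hand, if $f$ is bounded, then $|Ef|^2$ provides a majorant of $1_G$ with small Fourier coefficients, and this limits the number of rectangles.

The rectangle bound for Theorem 1 combines a right-angle count, as in [IKL], with a walk count modelled on the higher-energy inequalities of Schoen and Shkredov [SS]. Theorem 2 uses a greedy decomposition into isotropic planes. Related decompositions appear in [L1, L2].

## 2. Preliminaries

**Gauss sums.** Let $\eta$ be the quadratic character. For $\tau\ne0$,
$$\sum_{\xi\in V}e(\tau Q(\xi)+x\cdot\xi)=\omega\,\eta(\tau)^nq^{n/2}e\Big(-\frac{Q(x)}{4\tau}\Big). \tag{3}$$
Here $|\omega|=1$, with $\omega=1$ in the split case and $\omega=-1$ in the elliptic case. Hence
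$$\widehat{1_C}(x)=q^{n-1}1_{x=0}+\omega q^{n/2-1}\sum_{\tau\ne0}\eta(\tau)^ne\Big(-\frac{Q(x)}{4\tau}\Big). \tag{4}$$
For even $n$, the second term equals $\omega q^{n/2}(1_C(x)-1/q)$. For odd $n$, its modulus is at most $q^{(n-1)/2}$. In particular, $|C|\sim q^{n-1}$.

**Hyperplanes.** For $Y\subset\mathbb F_q^d$, Plancherel gives the standard bound
$$\sum_H\Big(|Y\cap H|-\frac{|Y|}q\Big)^2=\frac1q\sum_{\xi\ne0}|\widehat{1_Y}(\xi)|^2\le q^{d-1}|Y|, \tag{5}$$
where $H$ runs over all affine hyperplanes. So for weights $m(H)\ge0$,
$$\sum_Hm(H)|Y\cap H|\le\frac{|Y|}q\sum_Hm(H)+\Big(q^{d-1}|Y|\sum_Hm(H)^2\Big)^{1/2}. \tag{6}$$

For $\zeta\ne0$, put $H_\zeta=\{\xi:2\xi\cdot\zeta=Q(\zeta)\}$. The hyperplanes $H_\zeta$ with $Q(\zeta)\neq0$ are distinct, since $H_{s\zeta}=H_\zeta$ forces $s^2=s$.

**Rectangles.** Write $x^*=(x,Q(x))\in V\times\mathbb F_q$. A *rectangle* is a quadruple $(x,y,z,y')$ with $x^*+z^*=y^*+y'^*$. Equivalently,
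$$x+z=y+y',\qquad (y-x)\cdot(y'-x)=0.$$
Let $\operatorname{Rec}(X)$ count the rectangles in $X^4$, and let $\Lambda(X)$ count the solutions of $x+z=y+y'$ in $X^4$. Then $\operatorname{Rec}(X)\le\Lambda(X)$.

The quantity $\operatorname{Rec}(X)^{1/4}$ is a normalized $L^4$ norm of the Fourier transform of $1_{X^*}$. It is therefore subadditive over disjoint unions.

**Level sets.** The following notation is used in the proofs of Theorems 1 and 4. Let $\Omega\subset C$, $|f|\le1_\Omega$ and $\alpha>0$. Put
$$\mu=\sigma(\Omega),\quad w=|Ef|^2,\quad G=\{|Ef|>\alpha\},\quad N=|G|,\quad K=\frac{N\alpha^2}{\mu}.$$
We assume that $G$ is nonempty, so $\alpha<1$.

The restricted weak type $(p,r)$ estimate is $\alpha N^{1/r}\lesssim\mu^{1/p}$. Suppose it holds at two points $(1/p,1/r)$ that differ in both coordinates. The Marcinkiewicz theorem [SW, Chapter V] then gives $R^*(p\to r)\lesssim1$ at each interior point of the segment joining them for which $p\le r$.

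Extending $f$ by zero, we have
$$\widehat w(\zeta)=q^n|C|^{-2}\sum_\xi f(\xi)\overline{f(\xi-\zeta)}.$$
If $\zeta\neq0$ and $\xi,\xi-\zeta\in C$, then $\xi\in H_\zeta$. Also $|C\cap H_\zeta|\le2q^{n-2}$, because $Q$ restricts to a nonzero quadratic polynomial on $H_\zeta$. Thus
$$\widehat w(0)\lesssim q\mu,\qquad |\widehat w(\zeta)|\lesssim q^{2-n}|\Omega\cap H_\zeta|\lesssim1\quad(\zeta\ne0). \tag{7}$$
Since $N\alpha^2\le\widehat w(0)$, we always have $K\lesssim q$.

**Lemma 5.** There is a constant $K_0\ge1$ such that $K\ge K_0$ implies
$$K^4q^{n-4}\lesssim\operatorname{Rec}(G)/N. \tag{8}$$
If $Q$ is not elliptic, then $K\ge K_0$ also implies $N\gtrsim K^{n-1-j}$.

*Proof.* Let $g=Ef/|Ef|$ on $G$, and let $g=0$ elsewhere. Then
$$N\alpha\le\langle Ef,g\rangle\le\mu^{1/2}\|\widehat g\|_{L^2(\sigma)},$$
and so
$$KN\le\|\widehat g\|_{L^2(\sigma)}^2=\frac1{|C|}\sum_{x,y}g(x)\overline{g(y)}\,\widehat{1_C}(x-y). \tag{9}$$
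In the non-elliptic cases, (4) gives $K\lesssim1+Nq^{-(n-2-j)}$. Together with $K\lesssim q$, this proves the last assertion.

For (8), put $u(\zeta,s)=\sum_xg(x)e(\zeta\cdot x+sQ(x))$. By orthogonality, $\sum_{\zeta,s}|u(\zeta,s)|^4\le q^{n+1}\operatorname{Rec}(G)$. Insert (4) into (9) and substitute $s=-1/(4\tau)$. This gives
$$KN\lesssim N+q^{-n/2}\sum_{s\ne0}\sum_{y\in G}|u(-2sy,s)|.$$
The points $(-2sy,s)$ are distinct, so Hölder's inequality gives
$$KN\lesssim N+q^{-n/2}(qN)^{3/4}\big(q^{n+1}\operatorname{Rec}(G)\big)^{1/4}.$$
For large $K_0$ the first term can be absorbed, and (8) follows. ∎

## 3. Proof of Theorem 1

Call $X\subset V$ *$D$-uniform* if there is a function $\nu\ge1_X$ with
$$\widehat\nu(0)\le qD,\qquad|\widehat\nu(\zeta)|\le D\quad(\zeta\ne0).$$
Subsets of $D$-uniform sets are $D$-uniform. For such $X$ and any affine hyperplane $H$,
$$|X|\le qD,\qquad |X\cap H|\le2D,\qquad \Lambda(X)\le D^2|X|\,(1+q^{2-n}|X|). \tag{10}$$
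The second bound follows by expanding $1_H$ in characters. The third follows from $\Lambda(X)\le\|\nu*1_X\|_2^2$ and Plancherel.

**Proposition 6.** Let $Q$ be non-split, $k\ge3$, $n\ge5k-3$ and $c=\frac{k-2}{3k}$. If $G$ is $D$-uniform with $D\le q^{(n+c)/2}$, then
$$\operatorname{Rec}(G)\lessapprox q^{(n-c)/2}D\,|G|.$$

*Proof.* Since $|G|\le qD\le q^{n-2}$, (10) gives
$$\Lambda(X)\le2D^2|X|\qquad\text{for all }X\subset G. \tag{11}$$
This proves the claim if $D\le q^{(n-c)/2}$, so assume $D>q^{(n-c)/2}$.

Let $A$ be the maximum of $\operatorname{Rec}(X)/|X|$ over nonempty $X\subset G$, attained at $X_0$. It suffices to prove
$$A\lessapprox q^{(n-c)/2}D. \tag{12}$$

**Step 1: regularization.** Let $\deg_Y(x)$ be the number of rectangles in $Y$ with first vertex $x$. In any nonempty $Y\subset G$, at least half of the points satisfy $\deg_Y(x)\le2A$. Removing these points repeatedly partitions $X_0$ into $O(\log q)$ sets, each of maximum degree at most $2A$.

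By subadditivity, one of these sets, say $X$, has $\operatorname{Rec}(X)\gtrapprox\operatorname{Rec}(X_0)$. Writing $M=|X|$, we have
$$\max_x\deg_X(x)\le2A,\qquad\operatorname{Rec}(X)\gtrapprox AM,\qquad M\le qD. \tag{13}$$

**Step 2: rectangles with two null sides.** Since $Q$ is non-split, (4) gives the one-sided bound $\widehat{1_C}(\xi)\le q^{n-1}1_{\xi=0}+q^{(n-1)/2}$. Hence, for real $\phi$,
$$\sum_{x,y}1_C(x-y)\phi(x)\phi(y)\le\frac1q\Big(\sum\phi\Big)^2+q^{(n-1)/2}\sum\phi^2. \tag{14}$$
The nonnegative symmetric matrix $(1_C(x-y))_{x,y\in X}$ therefore has norm at most $M/q+q^{(n-1)/2}\le2D$. So its row sums $d(x)$ satisfy $\sum d(x)\le2DM$ and $\sum d(x)^2\le4D^2M$.

A rectangle with $Q(y-x)=Q(y'-x)=0$ also has $Q(y-y')=0$. Apply (14) to the indicator of $X\cap(x+C)$ for each $x\in X$. The number of such rectangles is then at most
$$\sum_{x\in X}\Big(\frac{d(x)^2}q+q^{(n-1)/2}d(x)\Big)\lesssim q^{(n-c)/2}DM.$$

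If they make up at least half of the rectangles in $X$, then (12) follows from (13). Otherwise, by the symmetry $y\leftrightarrow y'$, at least a quarter of the rectangles have $Q(y-x)\ne0$. We assume this from now on.

**Step 3: sums or differences with few representations.** Define
$$\rho_\pm(u)=\#\{(x,y)\in X^2:y^*\pm x^*=u\}.$$
For either sign, $\deg_X(x)=\sum_{y\in X}\rho_\pm(y^*\pm x^*)$.

By dyadic pigeonholing there are $t_+,t_-\ge1$ with the following property. If $S_\pm=\{u:t_\pm\le\rho_\pm(u)<2t_\pm\}$, then $\gtrapprox AM$ rectangles in $X$ satisfy
$$Q(y-x)\ne0,\qquad y^*-x^*\in S_-,\qquad z^*+x^*\in S_+. \tag{15}$$

Let $\Gamma_\pm$ be the graph on $X$, with loops allowed, that joins $x$ to $y$ when $y^*\pm x^*\in S_\pm$. Both relations are symmetric. By (13), the maximum degree of $\Gamma_\pm$ is at most $2A/t_\pm$. Each ordered edge accounts for fewer than $2t_\pm$ of the rectangles (15). So the average degree $\lambda_\pm$ satisfies $\lambda_\pm t_\pm\gtrapprox A$.

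Fix $x$. A rectangle satisfying (15) is determined by $(y,z)$, and
$$z\in x+H_{2(y-x)}.$$
These hyperplanes are distinct for distinct $y$, since $Q(y-x)\neq0$. Apply (6) to these hyperplanes and the $\Gamma_+$-neighbours of $x$, and sum over $x$. We obtain
$$A\lessapprox\frac{A^2}{q\,t_+t_-}+\frac{q^{(n-1)/2}A}{(t_+t_-)^{1/2}}.$$
Hence $t_+t_-\lessapprox A/q+q^{n-1}$.

Choose the sign for which $t_\pm$ is smaller, and drop the subscripts. The edges of $\Gamma$ are given by $y^*-\epsilon x^*\in S$ for a fixed $\epsilon\in\{1,-1\}$, and
$$\lambda t\gtrapprox A,\qquad t^2\lessapprox A/q+q^{n-1},\qquad |S|\le\lambda M/t. \tag{16}$$

**Step 4: counting walks.** By the Blakley–Roy inequality [BR], a graph on $M$ vertices with average degree $\lambda$ has at least $\lambda^kM$ walks $x_0,\dots,x_k$.

Label a walk in $\Gamma$ by $\mathbf u=(u_1,\dots,u_k)\in S^k$, where $u_i=x_i^*-\epsilon x_{i-1}^*$. Then
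$$L(\mathbf u):=\sum_{i=1}^k\epsilon^{k-i}u_i=x_k^*-\epsilon^kx_0^*.$$
Let $m(\mathbf u)$ be the number of walks with label $\mathbf u$. Define
$$P(v)=\#\{(x,y)\in X^2:y^*-\epsilon^kx^*=v\},\qquad J(v)=\#\{\mathbf u\in S^k:L(\mathbf u)=v\},$$
and put $T=\sum_vJ(v)P(v)$.

We claim that
$$\sum_{L(\mathbf u)=v}m(\mathbf u)(m(\mathbf u)-1)\le P(v)^2(2D)^{k-1}. \tag{17}$$
The left side counts ordered pairs of distinct walks $(x_i),(x_i')$ with a common label $\mathbf u$ such that $L(\mathbf u)=v$. Their endpoints can be chosen in at most $P(v)^2$ ways. Equality of the labels gives
$$x_i'^*-x_i^*=\epsilon^i(x_0'^*-x_0^*),$$
and in particular $x_0'\ne x_0$. An equation $x_i'^*-x_i^*=(a,h)$ with $a\ne0$ determines $x_i'$ from $x_i$. It also places $x_i$ on the hyperplane $2a\cdot x_i+Q(a)=h$. By (10), each of the $k-1$ intermediate pairs has at most $2D$ choices. This proves (17).

Now use $m\le1+\sqrt{m(m-1)}$, apply Cauchy–Schwarz twice, and note that $\sum_vP(v)=M^2$. This gives
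$$\begin{aligned}\lambda^kM&\le|S|^k+(2D)^{(k-1)/2}\sum_vJ(v)^{1/2}P(v)\\&\le|S|^k+(2D)^{(k-1)/2}\,T^{1/2}M.\end{aligned} \tag{18}$$

**Step 5: bounding $T$.** For $a\in V$, let $s(a)=\#\{h:(a,h)\in S\}$. Then $\sum_as(a)=|S|$, and
$$s(a)\le\frac1t\#\{(x,y)\in X^2:y-\epsilon x=a\}\le\frac1t\sum_{y-\epsilon x=a}\nu(x)\nu(y). \tag{19}$$
The first inequality and (11) give $\|s\|_2^2\le2D^2M/t^2$.

Discarding the last coordinate in the equation counted by $T$, we get
$$T\le\sum_{\sum_i\epsilon^{k-i}a_i=y-\epsilon^kx}s(a_1)\cdots s(a_k)\,\nu(x)\nu(y).$$
Apply (19) to $s(a_3),\dots,s(a_k)$. What remains is a weighted count of solutions of one linear equation with coefficients $\pm1$. It has two weights $s$ and $2k-2$ weights $\nu$. Therefore
$$\begin{aligned}T&\le t^{2-k}q^{-n}\sum_\zeta|\widehat s(\zeta)|^2|\widehat\nu(\zeta)|^{2k-2}\\&\le t^{2-k}\Big(D^{2k-2}\|s\|_2^2+q^{-n}|S|^2(qD)^{2k-2}\Big).\end{aligned}$$
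Using $M\le qD$ and $|S|\le\lambda M/t$, we conclude that
$$T\lesssim t^{-k}\big(qD^{2k+1}+q^{2k-n}\lambda^2D^{2k}\big). \tag{20}$$

**Step 6: conclusion.** If the first term on the right of (18) dominates, then $t^k\lesssim M^{k-1}$. Since $\lambda\le M$, this gives $(\lambda t)^k\lesssim M^{2k-1}$. Otherwise $\lambda^{2k}\lesssim D^{k-1}T$, and we apply (20). As $A\lessapprox\lambda t$, at least one of the following holds:
$$A^k\lessapprox(qD)^{2k-1},\qquad A^{2k}\lessapprox q\,t^kD^{3k},\qquad A^{2k-2}\lessapprox q^{2k-n}t^{k-2}D^{3k-1}.$$

Write $D=\theta q^{(n+c)/2}$ with $\theta\le1$, and write $A=Z\theta q^n$. Then (12) says that $Z\lessapprox1$. We may assume $Z\ge1$, and then (16) gives $t^2\lessapprox Zq^{n-1}$. The three alternatives imply, respectively,
$$\begin{aligned}Z^k&\lessapprox\theta^{k-1}q^{((2k-1)(2+c)-n)/2},\\ Z^{3k/2}&\lessapprox\theta^kq^{(3kc+2-k)/2},\\ Z^{3k/2-1}&\lessapprox\theta^{k+1}q^{((3k-1)c+3k+2-n)/2}.\end{aligned}$$
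Since $3kc=k-2$, the exponent of $q$ in the second line is zero. In the first line it is at most $(5k-4-n)/2$, and in the third it is at most $(4k-n)/2$. Both are nonpositive, because $n\ge5k-3\ge4k$. Hence $Z\lessapprox1$. ∎

*Proof of Theorem 1.* Put $\beta=(n+c)/2$ and fix $b$ with $4<b<\beta$. By (7), the majorant $\nu=w/\alpha^2$ shows that the level set $G$ is $D$-uniform for some $D\sim\alpha^{-2}$ with $D\ge1$.

We claim that $K^b\lesssim D$. This is clear if $K<K_0$. If $D>q^\beta$, it follows from $K\lesssim q$. In the remaining case, (8) and Proposition 6 give $K^4q^{\beta-4}\lessapprox D$. Absorbing the logarithms into $q^{\beta-b}$, we get
$$D\gtrsim K^4q^{b-4}\gtrsim K^b.$$

The claim says that $N\alpha^{2+2/b}\lesssim\mu$. This is restricted weak type $(r,r)$ for $r=2+2/b$. Interpolating between different values of $b$, and then with the trivial $L^\infty\to\ell^\infty$ bound, gives $R^*(r\to r)\lesssim1$ for all $r>2+2/\beta$. ∎

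## 4. Proof of Theorem 2

Let $n=4$ and let $Q$ be split. Every two-dimensional subspace $W\subset C$ satisfies $W^\perp=W$, and every nonzero point of $C$ lies in exactly two such subspaces. Call their cosets *flats*.

Suppose that $\Pi=y_0+W$ is a flat and $x\notin\Pi$. The function $y\mapsto Q(x-y)$ is affine on $\Pi$. It is nonconstant, because $x-y_0\notin W^\perp$. So its zero set is a line $\ell_x\subset\Pi$. The point $x$ and the line $\ell_x$ span a flat, which is the unique flat other than $\Pi$ containing $\ell_x$.

**Lemma 7.** Every set $G\subset V$ of size $N$ has a partition into sets $G_i$, each contained in a flat $\Pi_i$, with the following property. The number of pairs $(x,y)$ in different parts with $Q(x-y)=0$ is
$$\lesssim N^2/q+q^{1/2}N^{3/2}.$$

*Proof.* At step $i$, choose a flat $\Pi_i$ containing the largest number of remaining points. Let $G_i$ consist of these points, and remove them.

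For a line $\ell\subset\Pi_i$, let $m(\ell)$ count the points $x$ in later parts with $\ell_x=\ell$. These points lie in a single flat, so maximality gives $m(\ell)\le|G_i|$. Also $\sum_\ell m(\ell)\le N$.

By (6) in the plane $\Pi_i$, the number of null pairs between $G_i$ and later parts is
$$\sum_\ell m(\ell)|G_i\cap\ell|\le|G_i|\big(N/q+(qN)^{1/2}\big).$$
Now sum over $i$. ∎

For $x\in G_i$, put $\Pi(x)=\Pi_i$ and let $W(x)$ be the direction of this flat. Define
$$\varphi_x(\xi)=e(-x\cdot\xi)\,1_{C\setminus W(x)}(\xi).$$
With $z=x-y$, formula (4) gives
$$|C|\,\langle\varphi_x,\varphi_y\rangle_{L^2(\sigma)}=q^31_{z=0}+q^21_C(z)-q-\widehat{1_{W(x)\cup W(y)}}(z).$$

Note that $\widehat{1_W}=q^21_W$, and that two distinct subspaces $W$ share at most $q$ points. If $x$ and $y$ lie in the same part, the right side therefore equals $q^31_{z=0}-q$. If they lie in different parts, it is $O(q+q^21_C(z))$. So Lemma 7 gives, whenever $|a_x|\le1$,
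$$\Big\|\sum_{x\in G}a_x\varphi_x\Big\|_{L^2(\sigma)}^2\lesssim N+q^{-2}N^2+q^{-1/2}N^{3/2}. \tag{21}$$

By duality, Theorem 2 asserts that $\|\widehat g\|_{L^{3/2}(\sigma)}\lesssim1$ whenever $\|g\|_{3/2}=1$. For $l\ge0$, let
$$G^{(l)}=\{2^{-l-1}<|g|\le2^{-l}\},\qquad\text{so that}\quad |G^{(l)}|\lesssim2^{3l/2}.$$
By Plancherel, the levels with $2^l>q^2$ contribute
$$\lesssim\sum_{2^l>q^2}q^{1/2}2^{-l/4}\lesssim1$$
in $L^2(\sigma)$, and hence in $L^{3/2}(\sigma)$. Discard these levels.

Apply Lemma 7 to each remaining level separately, and write
$$\widehat g=\sum_xg(x)\varphi_x+\Psi,\qquad\Psi(\xi)=\sum_xg(x)e(-x\cdot\xi)1_{W(x)}(\xi).$$
By (21), the first term has $L^2(\sigma)$ norm
$$\lesssim\sum_{2^l\le q^2}\Big(2^{-l/4}+(2^l/q^2)^{1/2}+(2^l/q^2)^{1/8}\Big)\lesssim1.$$

It remains to bound $\Psi$. Put $a_\Pi=\sum_{x:\Pi(x)=\Pi}g(x)$. A flat has $q^2$ points and each $x$ is assigned to one flat, so Hölder's inequality gives $\sum_\Pi|a_\Pi|^{3/2}\le q$.

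Choose a point $y_\Pi$ in each flat. Then $\Psi=\sum_W\Psi_W$, where
$$\Psi_W(\xi)=1_W(\xi)\sum_{\Pi\in V/W}a_\Pi\,e(-y_\Pi\cdot\xi).$$
The characters in this sum are orthogonal on $W$. Hence
$$\sum_{\xi\in W}|\Psi_W(\xi)|^{3/2}\le q^2\Big(\sum_{\Pi\in V/W}|a_\Pi|^2\Big)^{3/4}\le q^2\sum_{\Pi\in V/W}|a_\Pi|^{3/2}.$$
Each nonzero $\xi\in C$ lies in two subspaces $W$, so $\sum_{\xi\ne0}|\Psi(\xi)|^{3/2}\lesssim q^3$. Finally, $|\Psi(0)|^{3/2}\le\|g\|_1^{3/2}\le q^2$. Since $|C|\sim q^3$, we obtain $\|\Psi\|_{L^{3/2}(\sigma)}\lesssim1$. ∎

## 5. Proof of Theorem 3

Fix $0\le i\le j$ and put $m=n-2i-2$. By Witt decomposition, there are coordinates in which
$$Q(a,b,u,v,y)=\sum_{l=1}^ia_lb_l-uv+Q_1(y),\qquad a,b\in\mathbb F_q^i,\quad y\in\mathbb F_q^m,$$
with $Q_1$ nondegenerate. Define
$$f(a,0,\lambda,\lambda Q_1(y),\lambda y)=\eta(\lambda)^m\qquad(\lambda\ne0),$$
and let $f=0$ elsewhere. The support lies in $C$ and has $\sim q^{n-1-i}$ points. Thus $\|f\|_{L^p(\sigma)}\sim q^{-i/p}$.

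Use dual coordinates $x=(a',b',u',v',y')$. If $a'=0$ and $v'\ne0$, then (3) applied to $Q_1$ gives
$$|C|\,|Ef(x)|=q^{i+m/2}\Big|\sum_{\lambda\ne0}e\Big(\lambda\Big(u'-\frac{Q_1(y')}{4v'}\Big)\Big)\Big|.$$
So $|Ef|\sim q^{1-n/2}$ at the $\sim q^{n-1-i}$ points that also satisfy $4u'v'=Q_1(y')$. A uniform bound as $q\to\infty$ therefore requires
$$\frac ip+\frac{n-1-i}r\le\frac{n-2}2.$$

Taking $i=j$ gives (2). Taking $i=0$ recovers the first condition in (1). The second condition in (1) comes from the indicator of a maximal subspace of $C$.

If $n\ge5$, then $j\ge1$, and (2) at $r=r_0$ forces $p\ge r_0$. The values of $p$ conjectured in [KLP] at $r=r_0$ are
$$\frac{2(n-1)^2}{(n-1)(n-2)+2}\quad(n\text{ odd}),\qquad\frac{2n(n-1)}{n(n-2)+4}\quad(\text{elliptic}).$$
Both are smaller than $r_0$. ∎

## 6. Proof of Theorem 4

Necessity was proved in Section 5. For sufficiency, put $\iota=1$ if $Q$ is split and $\iota=0$ if $n$ is odd. Then
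$$j=\frac{n-3+\iota}2,\qquad \gamma_2:=n-1-j=\frac{n+1-\iota}2.$$

We use the level-set notation of Section 2. For $\zeta\neq0$, put $b(\zeta)=|\Omega\cap H_\zeta|-|\Omega|/q$. We first show that
$$\sum_{\zeta\ne0}b(\zeta)^2\lesssim q^{n-1+\iota}|\Omega|. \tag{22}$$

The terms with $Q(\zeta)\ne0$ are covered by (5). If $Q(\zeta)=0$, then $H_\zeta=\zeta^\perp$, and each such hyperplane occurs $q-1$ times. So (5) also settles the split case.

For odd $n$, let $m(\xi)=q^{-1}\sum_{s\ne0}1_\Omega(s\xi)$. This function is supported on $C$ and is invariant under dilations. It satisfies $0\le m\le1$ and $\sum m\le|\Omega|$. For nonzero $\zeta\in C$ we have $b(\zeta)=\widehat m(\zeta)$. By (4),
$$\sum_{\zeta\in C}|\widehat m(\zeta)|^2=q^{n-1}\sum m^2+\omega q^{n/2-1}\sum_{\tau\ne0}\eta(\tau)\sum_{\xi,\xi'}m(\xi)m(\xi')\,e\Big(\frac{\xi\cdot\xi'}{2\tau}\Big).$$
By dilation invariance the inner sum does not depend on $\tau$, so the last term vanishes. This proves (22).

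By (7), $|\widehat w(\zeta)|\lesssim\mu+q^{2-n}|b(\zeta)|$ for $\zeta\ne0$, and $\widehat w(0)\lesssim q\mu$. Using (22), Plancherel and $|\widehat{1_G}|\le N$, we get
$$\operatorname{Rec}(G)\le\Lambda(G)\le\alpha^{-4}\|w*1_G\|_2^2\lesssim\alpha^{-4}\big(\mu^2N+q^{2+\iota-n}\mu N^2\big).$$

Suppose that $K\ge K_0$. Substituting $\alpha^{-2}=N/(K\mu)$ and applying (8) gives
$$K^6q^{n-4}\lesssim N^2+q^{2+\iota-n}N^3/\mu.$$
Since $K\lesssim q$ and $(2n-\iota)/3=\gamma_2+j/3$, it follows that
$$N\gtrsim K^{(n+2)/2}\qquad\text{or}\qquad N\gtrsim K^{\gamma_2+j/3}\mu^{1/3}. \tag{23}$$

Set
$$\gamma=\min\Big\{\frac{n+2}2,\ \gamma_2+\frac j3\Big\},\qquad\kappa=\frac{\gamma-\gamma_2}j\in\Big(0,\frac13\Big].$$
We claim that $N\gtrsim K^\gamma\mu^\kappa$. This is immediate if $K<K_0$ or if the first alternative in (23) holds. In the second alternative, take a geometric mean with the bound $N\gtrsim K^{\gamma_2}$ of Lemma 5, using weights $3\kappa$ and $1-3\kappa$.

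We have $\gamma=10/3$ for $n=5$, $\gamma=11/3$ for $n=6$, and $\gamma=(n+2)/2$ for $n\ge7$. So $1/r_*=\frac12-\frac1{2\gamma}$. Put $1/p_*=\frac12-\frac\kappa{2\gamma}$. The claim gives
$$\alpha N^{1/r_*}=(K\mu)^{1/2}N^{-1/(2\gamma)}\lesssim\mu^{1/p_*},$$
which is restricted weak type $(p_*,r_*)$.

Equality holds in (2) at $(p_*,r_*)$, because $\gamma=\gamma_2+j\kappa$. Equality also holds at $(2,r_2)$, where the Stein–Tomas estimate applies. Since $p_*<r_*$, Marcinkiewicz interpolation gives strong type on the boundary of (2) for $r_*<r\le r_2$.

For $r\ge r_2$, interpolating $R^*(2\to r_2)\lesssim1$ with $R^*(1\to\infty)\le1$ gives the boundary of the second condition in (1). Larger values of $p$ follow from Hölder's inequality. ∎
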